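\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Vel}{\mathcal{V}}
\renewcommand{\b}{{\rm b}}
\newcommand{\p}{\partial}
\newcommand{\Rc}{{\rm Ric}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A linear proof of the $C^1$ splitting theorem]
{A linear proof of the Lorentzian splitting theorem for continuously differentiable metrics and weights}
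\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC Classification Primary: 83C75 Secondary: 53C24 53C50 35B50.}

\begin{abstract}
We give a short proof of the splitting theorem of Braun, Gigli, McCann, Ohanyan and S\"amann for globally hyperbolic spacetimes whose metric and weight are $C^1$. It uses the ordinary, linear d'Alembertian, which acts as an elliptic operator on the difference of two solutions to the eikonal equation. The local result is made global by parallel transport along a single path.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In general relativity the attractive nature of gravity is expressed by a sign condition on the Ricci curvature in timelike directions. Under this condition freely falling observers tend to focus, and a spacetime in which one of them maximizes proper time forever should be a static product. Since Einstein's equation propagates singularities, one wants this rigidity for metrics too rough to have pointwise curvature.

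For smooth metrics the question was posed by Yau \cite{Yau82}, by analogy with the theorem of Cheeger--Gromoll \cite{CG71}, and answered by Eschenburg \cite{Esch88}, Galloway \cite{Gal89} and Newman \cite{New90}. Weights were added by Case \cite{Case10} and Woolgar--Wylie \cite{WW16}. These proofs work around the hyperbolicity of the d'Alembertian. Braun, Gigli, McCann, Ohanyan and S\"amann \cite{BGMOS24} replaced it by the nonlinear but elliptic $p$-d'Alembertian, $p<1$, and then used this operator to extend Galloway's theorem to $C^1$ metrics and weights \cite{BGMOS25}. To our knowledge theirs is the only proof in that regularity. Here we give a simpler one, which keeps the linear operator.

We first fix the setting. A {\bf $C^1$-spacetime} is a connected, second countable, smooth manifold $M$ of dimension $n\ge2$, with a $C^1$ metric $g$ of signature $(+,-,\dots,-)$ and a continuous timelike vector field $F$ that selects the future. The time separation $\ell(x,y)$ is the supremum of the lengths $\Len(\eta)=\int g(\eta',\eta')^{1/2}$ of future-directed Lipschitz causal curves from $x$ to $y$, or $-\infty$ if there are none. A curve attaining it is a {\bf maximizer}. We write $x\le y$ if $\ell(x,y)\ge0$ and $x\ll y$ if $\ell(x,y)>0$, with $J^\pm$ and $I^\pm$ the corresponding futures and pasts. The spacetime is {\bf globally hyperbolic} if all diamonds $J^+(x)\cap J^-(y)$ are compact and no inextendible causal curve stays in a compact set. A {\bf complete timelike line} is a curve $\gamma:\R\to M$ with $\ell(\gamma_s,\gamma_t)=t-s$ for $s<t$.

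For $V\in C^1(M)$ and $N\in[n,\infty)$, the usual coordinate formulas define
\[
\Rc^{(g,N,V)}:=\Rc+\Hess V-\frac{dV\otimes dV}{N-n}
\]
as a tensor distribution of order one. If $N=n$, we require $V=0$ and omit all terms with denominator $N-n$.

\begin{definition}[Energy condition]
The {\bf Bakry--\'Emery energy condition} holds if $\Rc^{(g,N,V)}(Y,Y)$ is a nonnegative distribution for every smooth timelike vector field $Y$ on $M$ or, equivalently by a partition of unity, on any open subset of $M$.
\end{definition}

\begin{theorem}[Weighted $C^1$ splitting theorem {\cite[Thm.~2]{BGMOS25}}]\label{T:main}
Let $(M,g)$ be a globally hyperbolic $C^1$-spacetime, $V\in C^1(M)$ and $N\in[n,\infty)$. Suppose the Bakry--\'Emery energy condition holds and $\gamma$ is a complete timelike line. Then there are a complete Riemannian manifold $(S,h)$ with $C^1$ metric and a $C^2$ diffeomorphism $\Phi:\R\times S\to M$ such that:
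\begin{itemize}
\item[-] $\Phi^*g=dt^2-h$;
\item[-] $\gamma=\Phi(\cdot,z)$ for some $z\in S$;
\item[-] $V\circ\Phi$ is independent of $t$, so $e^{-V}\vol_g$ pulls back to $dt\otimes e^{-V}\vol_h$;
\item[-] $\Rc^{(h,N-1,V)}\ge0$ on $S$ in the sense of distributions.
\end{itemize}
\end{theorem}

To explain the proof, put
\[
m:=e^{-V}\vol_g,\qquad \Div_m Y:=\Div Y-dV(Y),\qquad \Box:=-\Div_m\nabla .
\]
The Busemann functions $\b^+\ge\b^-$ of $\gamma$ satisfy $\Box\b^+\le0\le\Box\b^-$ in the sense of distributions (Corollary~\ref{C:super}). Near $\gamma$ they are Lipschitz with future unit gradients (Proposition~\ref{P:eikonal}). Hence $P:=\nabla\b^++\nabla\b^-$ is timelike and $u:=\b^+-\b^-$ satisfies $du(P)=0$, so that
\begin{equation}\label{E:idea}
\Box u=\Div_m\big(du(P)\,P-\nabla u\big).
\end{equation}
The operator on the right is elliptic, and the maximum principle gives $\b^+=\b^-$. The same device, applied to this function and its translates, gives it a second weak derivative. The classical Bochner identity then shows that its gradient is parallel.

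Linearity is what shortens the argument. All derivatives in the comparison inequality can be put on the test function, so the inequality survives bounded pointwise convergence. We therefore need no convergence of gradients, no equi-superdifferentiability \cite[\S4]{BGMOS25}, no $C^1$-compactness for maximizers with given endpoints \cite[\S3]{BGMOS25}, and no Bochner--Ohta identity \cite[\S7]{BGMOS25}. A second saving comes from globalizing the gradient before constructing any product. A parallel unit field has a limit at the end of every path, and this shows at once that the local structure extends to all of $M$ (Proposition~\ref{P:global}). It replaces the vertical and lateral extension arguments of \cite[\S8]{BGMOS25}.

The use of \eqref{E:idea} and this globalization are the points we believe to be new. The overall plan goes back to \cite{CG71}. Its Lorentzian form (weak comparison, maximum principle, $W^{2,2}$ estimate, Bochner identity) is that of \cite{BGMOS24,BGMOS25}, where coefficients resembling those in \eqref{E:idea} arise from linearizing the $p$-d'Alembertian. We also borrow $\gamma$-adapted curves from \cite{BGMOS25}. Carrying the direction of the line along a curve is reminiscent of the flat strips of \cite{Esch88}. Other sources are named where they are used. No result of \cite{BGMOS24,BGMOS25} is assumed: we quote only basic causality theory, smooth Lorentzian geometry, and two textbook theorems on linear elliptic equations.

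\section{Smooth approximations and Bochner's identity}

The hypotheses of Theorem~\ref{T:main} are in force from now on. Fix a smooth Riemannian metric $\tilde g$ so small that $2\tilde g(F,F)<g(F,F)$. A {\bf geodesic} is a $C^2$ solution of the geodesic equation; it need not be determined by its initial velocity. We use the following standard facts, none of which involves curvature.
\begin{itemize}
\item[(F1)] $\ell<\infty$ obeys the reverse triangle inequality, and $\max\{\ell,0\}$ is continuous. For compact $A,A'$ the set $J^+(A)\cap J^-(A')$ is compact. Causal curves in a given compact set have bounded $\tilde g$-length. Metrics with narrower cones than $g$ are globally hyperbolic. See \cite{ChG12,Sam16,Graf20}.
\item[(F2)] If $x\le y$, a maximizer joins $x$ to $y$ \cite{Sam16}. Every maximizer can be reparametrized as a geodesic, so it has no corners \cite[Thm.~1.1]{LLS21}. The line $\gamma$ is a unit speed geodesic \cite{McC24,LLS21}.
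\item[(F3)] For each compact $K\subset TM$ there is $\tau>0$ such that the geodesics on $[0,\tau]$ with initial velocity in $K$ are uniformly bounded in $C^2$ and form a compact set in $C^1$. This follows from the continuity of the Christoffel symbols and the Arzel\`a--Ascoli theorem.
\end{itemize}

The next lemma is essentially due to Graf \cite{Graf20}, following \cite{ChG12,KSSV15}; see also Braun--Calisti \cite{BC24}. We include a proof.

\begin{lemma}[Smoothing]\label{L:smooth}
There are smooth pairs $(g_\eps,V_\eps)$, $0<\eps\le1$, converging to $(g,V)$ in $C^1_{loc}$ as $\eps\to0$, with $g-2\eps\tilde g<g_\eps<g$ as quadratic forms, such that for each compact set $K$ of $g$-timelike vectors
\begin{equation}\label{E:almost}
\liminf_{\eps\to0}\ \min_{v\in K}\ \Rc^{(g_\eps,N,V_\eps)}(v,v)\ge0 .
\end{equation}
\end{lemma}

Such a $g_\eps$ is positive on $F$ and negative definite on $F^\perp$. It is thus Lorentzian with narrower cones than $g$, hence globally hyperbolic.

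\begin{proof}
Write $w=(g,V)$ and $R[w]=\Rc^{(g,N,V)}$. In any chart
\begin{equation}\label{E:structure}
R[w]=\p_k\big(A^{kl}(w)\p_lw\big)+Q(w,\p w)
\end{equation}
with $A$ and $Q$ smooth. Call a family of smooth pairs $w_\eps$ \emph{tame} if, locally uniformly, $w_\eps-w=O(\eps)$, $\p w_\eps-\p w=o(1)$ and $\p^2w_\eps=o(1/\eps)$. This notion does not depend on the chart. A tame family satisfies
\begin{equation}\label{E:frozen}
R[w_\eps]=A^{kl}(w)\p_k\p_lw_\eps+\p_k\big(A^{kl}(w)\big)\p_lw+Q(w,\p w)+o(1).
\end{equation}

In one chart, the convolutions $w*\rho_\eps$ with a standard mollifier are tame. For $a\in C^1$ and $f\in C^0$ we have Friedrichs' estimate
\begin{align*}
\big[\p_k((af)*\rho_\eps)-a\,\p_k(f*\rho_\eps)\big](x)
&=\int(a(y)-a(x))f(y)\,\p_k\rho_\eps(x-y)\,dy\\
&=\p_ka(x)f(x)+o(1),
\end{align*}
since replacing $f(y)$ by $f(x)$ costs $o(1)$. With $a=A^{kl}(w)$ and $f=\p_lw$, this and \eqref{E:frozen} give $R[w*\rho_\eps]=R[w]*\rho_\eps+o(1)$. A vector $v\in K$, extended with constant components, is timelike on a ball of uniform size about its base point. So $(R[w]*\rho_\eps)(v,v)\ge0$ for small $\eps$, and $w*\rho_\eps$ satisfies \eqref{E:almost} within the chart.

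Now take a locally finite partition of unity $(\chi_\alpha)$ with compact supports in charts. Let $w^\alpha_\eps=w*\rho_{c_\alpha\eps}$ in the $\alpha$-th chart, with $c_\alpha>0$ so small that $-\eps\tilde g<g^\alpha_\eps-g<\eps\tilde g$ on $\spt\chi_\alpha$ for all $\eps\le1$. Set
\[
w_\eps:=\sum_\alpha\chi_\alpha w^\alpha_\eps-\eps(\tilde g,0).
\]
This family obeys the required bounds and is tame. Because $\sum\chi_\alpha=1$, we have $\p^2w_\eps=\sum\chi_\alpha\p^2w^\alpha_\eps+o(1)$. Thus \eqref{E:frozen} gives $R[w_\eps]=\sum\chi_\alpha R[w^\alpha_\eps]+o(1)$, and \eqref{E:almost} follows.
\end{proof}

\begin{lemma}[Integrated Bochner identity]\label{L:bochner}
For a $C^1$ vector field $Y$ and $\phi\in C^1_c(M)$, the distribution $\Rc^{(g,N,V)}(Y,Y)$ takes on the density $\phi\,m$ the value
\begin{multline*}
\B(Y,\phi):=\int\Big[\Div_m(\phi Y)\Div_mY-d\phi(\nabla_YY)\\
-\phi\Tr(\nabla Y\circ\nabla Y)-\phi\,\frac{dV(Y)^2}{N-n}\Big]dm .
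\end{multline*}
This holds in any signature. In our setting, $\B(Y,\phi)\ge0$ whenever $\phi\ge0$ and $Y$ is timelike on $\spt\phi$.
\end{lemma}

\begin{proof}
For smooth data, integrate the Ricci identity
\[
(\Rc+\Hess V)(Y,Y)=\Div_m(\nabla_YY)-Y(\Div_mY)-\Tr(\nabla Y\circ\nabla Y)
\]
against $\phi\,m$. By \eqref{E:structure}, both sides of the resulting equality are continuous under $C^1$ convergence of $(g,V,Y,\phi)$. The identity and the sign therefore follow by approximation.
\end{proof}

\section{The forward Busemann function is superharmonic}

The following inequality is known, even for Lipschitz metrics \cite{BS26}; see also \cite{Octet24,BGMOS25}. For $C^1$ metrics the classical Riemannian argument in polar coordinates suffices.

\begin{proposition}[D'Alembert comparison]\label{P:comparison}
Let $o\in M$ and $r:=\ell(\cdot,o)$. Every $0\le\phi\in C^\infty_c(I^-(o))$ satisfies
\[
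-\int r\,\Box\phi\,dm\le(N-1)\int\frac\phi r\,dm .
\]
\end{proposition}

\begin{proof}
A subscript $\eps$ marks objects built from the pair $(g_\eps,V_\eps)$ of Lemma~\ref{L:smooth}.

{\sc Step 1: convergence of distances.} Since $g_\eps<g$, we have $r_\eps\le r$. If $x_\eps\to x\ll o$, a $C^1$-small deformation of a maximizing geodesic from $x$ to $o$ starts at $x_\eps$, is $g_\eps$-timelike, and has $g_\eps$-length tending to $r(x)$. Hence $r_\eps\to r$ uniformly on $\spt\phi$. In particular $r_\eps\ge L>0$ there for small $\eps$.

{\sc Step 2: velocities.} Let $\eta$ be a unit speed $g_\eps$-maximizer between $\spt\phi$ and $o$. It is a $g$-causal curve in the compact set $D=J^+(\spt\phi)\cap J^-(o)$, so its $\tilde g$-length is at most some $\Lambda$. The connections of the $g_\eps$ are uniformly bounded on $D$, so the geodesic equation gives $|\frac d{ds}\log|\eta'|_{\tilde g}|\le C|\eta'|_{\tilde g}$. Therefore
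\[
\max|\eta'|_{\tilde g}\le e^{C\Lambda}\min|\eta'|_{\tilde g}\le e^{C\Lambda}\Lambda/L,\qquad g(\eta',\eta')\ge1 .
\]
These velocities lie in a fixed compact set of timelike vectors. By \eqref{E:almost}, $\Rc^{(g_\eps,N,V_\eps)}(\eta',\eta')\ge-\delta_\eps$, where $0\le\delta_\eps\to0$ does not depend on $\eta$.

{\sc Step 3: polar coordinates.} We recall two facts about the smooth globally hyperbolic metric $g_\eps$; see \cite[Ch.~9]{BEE96}, \cite{TG13} and \cite[Thm.~3.6]{McC20}. First, $r_\eps$ is locally Lipschitz on $I^-_\eps(o)$. Second, for past unit $v\in T_oM$ let $s_*(v)$ be the time up to which $s\mapsto\exp_o(sv)$ exists and maximizes. Then $\{(s,v):0<s<s_*(v)\}$ is a coordinate system on an open subset of full measure in $I^-_\eps(o)$, in which $r_\eps=s$ and $\nabla_\eps r_\eps=\p_s$.

Write $m_\eps=\omega\,ds\,dv$ and $\theta=\p_s\log\omega$. Along a radial segment from $o$ to a point of $\spt\phi$, Raychaudhuri's inequality and Cauchy--Schwarz give
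\[
\p_s\theta\le-\frac{(\theta+\p_sV_\eps)^2}{n-1}-\frac{(\p_sV_\eps)^2}{N-n}+\delta_\eps\le-\frac{\theta^2}{N-1}+\delta_\eps .
\]
Hence $\p_s(s^2\theta)\le N-1+\delta_\eps s^2$. As $s^2\theta\to0$ at $o$, we obtain $\theta\le(N-1)/s+\delta_\eps s$ on $\spt\phi$. Integrate by parts in $s$ and discard the boundary term $-\phi\,\omega\le0$ at $s_*(v)$:
\[
-\int r_\eps\Box_\eps\phi\,dm_\eps=-\iint\p_s\phi\;\omega\,ds\,dv\le\int\Big(\frac{N-1}{r_\eps}+\delta_\eps r_\eps\Big)\phi\,dm_\eps .
\]
As $\eps\to0$, the functions $r_\eps$, $\Box_\eps\phi$ and the density of $m_\eps$ converge uniformly on $\spt\phi$.
\end{proof}

For $T\ge0$ define functions with values in $[-\infty,\infty]$ by
\[
\b^+_T:=T-\ell(\cdot,\gamma_T),\qquad \b^-_T:=\ell(\gamma_{-T},\cdot)-T,\qquad \b^\pm:=\lim_{T\to\infty}\b^\pm_T .
\]
By the reverse triangle inequality the limits are monotone,
\[
\b^-_T\le\b^-\le\b^+\le\b^+_T,\qquad \b^\pm(\gamma_t)=t,
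\]
and each of these four functions $f$ is {\bf steep}:
\[
f(y)\ge f(x)+\ell(x,y)\qquad\text{whenever }x\le y .
\]
On the open set $I(\gamma):=\bigcup_TI^+(\gamma_{-T})\cap I^-(\gamma_T)$ they are locally bounded, uniformly for large $T$. Reversing time exchanges $\b^+$ with $-\b^-$.

\begin{corollary}[Super- and subharmonicity]\label{C:super}
If $0\le\phi\in C_c^\infty(I(\gamma))$, then
\[
\int\b^+\Box\phi\,dm\le0\le\int\b^-\Box\phi\,dm .
\]
\end{corollary}

\begin{proof}
Since $\int\Box\phi\,dm=0$, Proposition~\ref{P:comparison} with $o=\gamma_T$ bounds $\int\b_T^+\Box\phi\,dm$ by $(N-1)\int\phi/(T-\b^+_T)\,dm$. Let $T\to\infty$ using dominated convergence, then reverse time.
\end{proof}

\section{The Busemann functions solve the eikonal equation near \texorpdfstring{$\sigma$}{sigma}}

Following \cite{BGMOS25}, call a future-directed, unit speed, timelike $C^1$ curve $\sigma:(-a,a)\to M$ {\bf $\gamma$-adapted} if for some $\beta\in\R$
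\[
\b^+(\sigma_s)=\b^-(\sigma_s)=\beta+s\qquad\forall s\in(-a,a).
\]
The line $\gamma$ is an example. Any such curve lies in $I(\gamma)$, because $\b^\pm$ are finite along it.

For $x\ll\gamma_T$, let $\Vel_T(x)$ be the nonempty set of initial velocities of unit speed maximizers from $x$ to $\gamma_T$. Along these maximizers $\b^+_T$ grows at unit rate. The next two lemmas are versions of familiar facts about co-rays \cite{Esch88,GH96,BGMOS25}.

\begin{lemma}[Co-rays]\label{L:coray}
Let $K$ be a compact set of future unit timelike vectors, with $\tau$ as in {\rm(F3)}. Suppose $T_k\to\infty$, $v_k\in\Vel_{T_k}(x_k)\cap K$, $v_k\to v$ and $\b^+_{T_k}(x_k)\to\beta\in\R$. Then some geodesic $\eta:[0,\tau]\to M$ with $\eta'_0=v$ satisfies $\b^+(\eta_s)\le\beta+s$ for $0\le s<\tau$.
\end{lemma}

\begin{proof}
The corresponding maximizers $\eta^k$ have length $T_k-\b^+_{T_k}(x_k)\to\infty$. By (F3) a subsequence converges on $[0,\tau]$ to a geodesic $\eta$. If $s<s'\le\tau$, then $\eta_s\ll\eta^k_{s'}$ for large $k$, so
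\[
\b^+(\eta_s)\le\b^+_{T_k}(\eta^k_{s'})=\b^+_{T_k}(x_k)+s'\longrightarrow\beta+s' .
\]
Let $s'\downarrow s$.
\end{proof}

\begin{lemma}[Tangency]\label{L:tangent}
Let $\sigma$ be $\gamma$-adapted. If $x_k\to\sigma_0$, $T_k\to\infty$ and $v_k\in\Vel_{T_k}(x_k)$, then $v_k\to\sigma'_0$.
\end{lemma}

\begin{proof}
For each $s>0$ we eventually have $x_k\ll\sigma_s$, so $\limsup\b^+_{T_k}(x_k)\le\beta$. Parametrize the maximizers $\eta^k$ affinely, with initial velocity $v_k/|v_k|_{\tilde g}$. Their parameter lengths $|v_k|_{\tilde g}\,\ell(x_k,\gamma_{T_k})$ diverge. By (F3), every subsequence has a further subsequence converging in $C^1([0,\tau])$ to a nonconstant causal geodesic $\eta$ from $\sigma_0$. Fix $s\in(0,a)$. Steepness of $\b^-$ gives, for large $k$,
\[
\beta-s+\ell(\sigma_{-s},\eta^k_\tau)\le\b^-(\eta^k_\tau)\le\b^+_{T_k}(\eta^k_\tau)=\b^+_{T_k}(x_k)+\Len(\eta^k|_{[0,\tau]}).
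\]
In the limit, $\ell(\sigma_{-s},\eta_\tau)\le s+\Len(\eta)$. Thus $\sigma|_{[-s,0]}$ followed by $\eta$ is a maximizer. It has no corner, so $\eta'_0$ is a positive multiple of $\sigma'_0$. Normalizing to unit speed gives $v_k\to\sigma'_0$.
\end{proof}

\begin{proposition}[Eikonal equation]\label{P:eikonal}
Let $\sigma$ be $\gamma$-adapted. There is a coordinate ball $W\Subset I(\gamma)$ about $\sigma_0$ on which $\b^\pm$ are Lipschitz and $\nabla\b^\pm$ lie a.e.\ in a compact set of future unit timelike vectors.
\end{proposition}

\begin{proof}
By time reversal it suffices to treat $\b^+$. Let $K$ be a compact neighbourhood of $\sigma'_0$ among future unit timelike vectors. By Lemma~\ref{L:tangent} we can choose $W$, relatively compact in a chart, so that $\Vel_T(x)\subset K$ for all $x\in W$ and all large $T$. For $x\in W$, Lemma~\ref{L:coray} with $x_k=x$ and steepness give a geodesic $\eta$ from $x$ with $v:=\eta'_0\in K$ and
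\begin{equation}\label{E:calibrated}
\b^+(\eta_s)=\b^+(x)+s\qquad(0\le s<\tau).
\end{equation}
In coordinates $\eta_s=x+sv+O(s^2)$, uniformly in $x$. For $y\in W\setminus\{x\}$ and $s=C|y-x|$, the vector $(\eta_s-y)/s$ is therefore within $1/C+O(s)$ of $v$. Fix $C$ large and then shrink $W$. The straight segment from $y$ to $\eta_s$ is then future timelike, so
\[
\b^+(y)\le\b^+(\eta_s)=\b^+(x)+C|y-x| .
\]
Hence $\b^+$ is Lipschitz on $W$.

Suppose $\b^+$ is differentiable at $x$. Steepness gives $d\b^+(\xi)\ge g(\xi,\xi)^{1/2}$ for all future timelike $\xi\in T_xM$, and \eqref{E:calibrated} gives equality at $\xi=v$. Differentiating in $\xi$ at $v$ yields $\nabla\b^+(x)=v\in K$.
\end{proof}

\section{The Busemann functions coincide near \texorpdfstring{$\sigma$}{sigma}}

In this section and the next, $\sigma$ is $\gamma$-adapted and $W$ is the ball from Proposition~\ref{P:eikonal}. Write $m=\mu\,dx$ on $W$, so that $\mu$ is positive and $C^1$ on $\overline W$. Ellipticity will come from one observation:
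\begin{equation}\label{E:wick}
g(P,P)>1\quad\Longrightarrow\quad P^iP^j-g^{ij}\ \text{ is positive definite.}
\end{equation}
Indeed, in an orthonormal frame whose first vector is parallel to $P$, this matrix is ${\rm diag}(g(P,P)-1,1,\dots,1)$. The positivity is uniform for $P$ in a compact set. Note that a sum $P$ of two future unit vectors has $g(P,P)\ge4$.

\begin{proposition}[Maximum principle]\label{P:max}
On $W$ we have $\b^+=\b^-=:\b$, and $\p_i(\mu g^{ij}\p_j\b)=0$ weakly.
\end{proposition}

\begin{proof}
Put $u=\b^+-\b^-\ge0$ and $P=\nabla\b^++\nabla\b^-$. Almost everywhere
\[
P^i\p_iu=g(\nabla\b^+,\nabla\b^+)-g(\nabla\b^-,\nabla\b^-)=0 .
\]
By \eqref{E:wick}, the bounded measurable coefficients $a^{ij}=\mu(P^iP^j-g^{ij})$ are uniformly elliptic. For $0\le\phi\in C^\infty_c(W)$, Corollary~\ref{C:super} gives
\[
\int a^{ij}\p_iu\,\p_j\phi\,dx=-\int g(\nabla u,\nabla\phi)\,dm=-\int u\,\Box\phi\,dm\ge0 .
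\]
A nonnegative Lipschitz weak supersolution of such an equation on a ball vanishes identically if it vanishes at an interior point \cite[Thm.~8.19]{GT}. Since $u(\sigma_0)=0$, we get $u=0$. Both inequalities in Corollary~\ref{C:super} now apply to $\b$.
\end{proof}

\begin{lemma}[Second weak derivative]\label{L:sobolev}
We have $\b\in W^{2,2}_{loc}(W)$.
\end{lemma}

\begin{proof}
We use difference quotients. Fix $\zeta\in C^\infty_c(W)$. For small $z\in\R^n$ put $\b_z:=\b(\cdot+z)$ and $f:=\b_z-\b=O(|z|)$ near $\spt\zeta$. Since $g$ is Lipschitz, $\nabla\b_z$ is within $O(|z|)$ of a future unit vector. So $P=\nabla\b_z+\nabla\b$ is bounded, $g(P,P)\ge3$, and $P^i\p_if=O(|z|)$. By \eqref{E:wick}, the Euclidean norm of $df$ satisfies
\begin{equation}\label{E:coercive}
|df|^2\le-C\mu g^{ij}\p_if\,\p_jf+C'|z|^2
\end{equation}
with $C,C'>0$ independent of $z$. Subtracting the equation for $\b$ from its translate gives $\p_i(\mu g^{ij}\p_jf)=\p_iE^i$, where
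\[
E^i=\big(\mu g^{ij}-(\mu g^{ij})(\cdot+z)\big)\p_j\b_z=O(|z|).
\]
Testing with $\zeta^2f$ yields
\[
\Big|\int\zeta^2\mu g^{ij}\p_if\,\p_jf\,dx\Big|\le O(|z|)\,\|\zeta\,df\|_{L^2}+O(|z|^2).
\]
Together with \eqref{E:coercive}, this gives $\|\zeta\,df\|_{L^2}=O(|z|)$, as required.
\end{proof}

\section{Their common gradient is parallel near \texorpdfstring{$\sigma$}{sigma}}

\begin{proposition}[Local rigidity]\label{P:local}
On $W$ the function $\b$ is $C^2$, and $X:=\nabla\b$ is a parallel future unit timelike vector field with $dV(X)=0$.
\end{proposition}

\begin{proof}
Let $0\le\phi\in C^\infty_c(W)$. The field $X$ takes values in a compact set of future timelike vectors, and future cones are convex. Hence its mollifications in the chart are eventually timelike on $\spt\phi$. They converge to $X$ in $W^{1,2}_{loc}$ by Lemma~\ref{L:sobolev}. The integrand of $\B(Y,\phi)$ is a quadratic form in $(Y,\p Y)$ with bounded coefficients, so Lemma~\ref{L:bochner} gives $\B(X,\phi)\ge0$.

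Almost everywhere, $\nabla X$ is $g$-self-adjoint because $X$ is a gradient, and takes values in $X^\perp$ because $g(X,X)=1$. Thus $\nabla_XX=0$. Also $\Div_mX=0$ by Proposition~\ref{P:max}. The inequality $\B(X,\phi)\ge0$ therefore reads
\[
\int\phi\Big[\Tr(\nabla X\circ\nabla X)+\frac{dV(X)^2}{N-n}\Big]dm\le0 .
\]
As $g$ is definite on $X^\perp$, the endomorphism $\nabla X$ is diagonalizable with real eigenvalues, and the trace is the sum of their squares. Hence $\nabla X=0$ and $dV(X)=0$ a.e. In coordinates, $\p_i\p_j\b=\Gamma^k_{ij}\p_k\b$. The right side is bounded, so $d\b$ is Lipschitz. The right side is then continuous, so $\b\in C^2$ and all the identities hold everywhere.
\end{proof}

\section{The spacetime is a product}

\begin{proposition}[Global rigidity]\label{P:global}
We have $M=I(\gamma)$, and the conclusions of Proposition~\ref{P:local} hold on all of $M$ with $\b=\b^+=\b^-$.
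\end{proposition}

\begin{proof}
Let $U\subset I(\gamma)$ be the open set of points near which $\b^+=\b^-$ and these conclusions hold. It contains $\sigma_0$ for every $\gamma$-adapted $\sigma$, and in particular $\gamma_0$. Conversely, short integral curves of $X$ in $U$ are $\gamma$-adapted.

Suppose $U\ne M$. Since $M$ is connected, there is a smooth path $c:[0,1]\to M$ with $c_t\in U$ for $t<1$ and $c_1\notin U$. Parallel transport along $c$ is governed by a linear ODE with continuous coefficients on $[0,1]$. So as $t\uparrow1$, the vector $X(c_t)$ converges to a future unit timelike vector $v$ at $c_1$. Since $\frac d{dt}\b(c_t)=g(X,c'_t)$ is bounded, $\b(c_t)$ converges to some $\beta\in\R$.

Put $x_k=c_{1-1/k}$. Apply Lemma~\ref{L:tangent} to the integral curve through $x_k$, with constant base point. It lets us choose $T_k\ge k$ and $v_k\in\Vel_{T_k}(x_k)$ with
\[
|v_k-X(x_k)|_{\tilde g}\le1/k,\qquad 0\le\b^+_{T_k}(x_k)-\b(x_k)\le1/k .
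\]
Lemma~\ref{L:coray} then gives a geodesic leaving $c_1$ with velocity $v$. The time-reversed argument gives one arriving at $c_1$ with the same velocity. Together they form a unit speed $C^1$ curve $\sigma:(-a,a)\to M$ with $\sigma_0=c_1$ and
\[
\b^+(\sigma_s)-s\le\beta\quad(s\ge0),\qquad \b^-(\sigma_s)-s\ge\beta\quad(s\le0).
\]
By steepness both left sides are nondecreasing in $s$, so both inequalities hold for all $s$. Since $\b^-\le\b^+$, the curve $\sigma$ is $\gamma$-adapted. Thus $c_1\in U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
{\sc The flow.} The $C^1$ field $X$ has a $C^1$ local flow $\Phi_t$. As $\nabla X=0$, the linearized flow equation is the equation of parallel transport. Hence $\Phi_t$ preserves $g$ and the time orientation. Moreover $\b\circ\Phi_t=\b+t$ and $V\circ\Phi_t=V$. From $g(X,\gamma')=\frac d{dt}\b(\gamma_t)=1$ and the equality case of the reverse Cauchy--Schwarz inequality, $\gamma$ is an integral curve of $X$.

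Any $x\in M=I(\gamma)$ lies on a causal curve $\eta$ from some $\gamma_{-T}$ to $\gamma_T$. As long as $\Phi_t$ is defined on all of $\eta$, it maps $\eta$ to a causal curve from $\gamma_{t-T}$ to $\gamma_{t+T}$. For bounded $t$ these curves stay in one compact diamond, on which the flow exists for a uniform time. So the flow is complete.

{\sc The product.} The set $S:=\{\b=0\}$ is a closed $C^2$ hypersurface orthogonal to $X$, and $h:=-g|_{TS}$ is a $C^1$ Riemannian metric. Give $S$ a smooth atlas compatible with its $C^2$ structure. The map $\Phi(t,y):=\Phi_t(y)$ is a $C^1$ diffeomorphism $\R\times S\to M$, with inverse $x\mapsto(\b(x),\Phi_{-\b(x)}(x))$. In particular $S$ is connected. By the above, $\Phi^*g=dt^2-h$, the function $V\circ\Phi$ is independent of $t$, and $\gamma=\Phi(\cdot,\gamma_0)$.

A point of $S$ at $h$-distance less than $R$ from $\gamma_0$ lies in the compact set $J^+(\gamma_{-R})\cap J^-(\gamma_R)$. Hence $(S,h)$ is complete. Furthermore, $\Phi$ is an isometry between the $C^1$ Riemannian metrics $dt^2+h$ and $2\,d\b^2-g$. By Lemma~\ref{L:isometry} below it is a $C^2$ diffeomorphism.

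{\sc The curvature of $S$.} The expression $\B$ is invariant under $C^2$ isometries that preserve the weight, so we may compute it on $\R\times S$. Take a smooth vector field $Z$ on $S$, $0\le\chi\in C^1_c(S)$, and $0\le\psi\in C^\infty_c(\R)$ with $\int\psi=1$. For a large constant $\lambda$, the field $Y=\lambda\p_t+Z$ is timelike on $\spt(\psi\chi)$. Here $\nabla Y=\nabla Z$, and the only term of $\B(Y,\psi\chi)$ that contains $\lambda$ is a multiple of $\int\psi'=0$. Since $N-n=(N-1)-(n-1)$, we obtain
\[
0\le\B(Y,\psi\chi)=\B_S(Z,\chi),
\]
where $\B_S$ is formed from $(h,N-1,V)$. By Lemma~\ref{L:bochner}, this says that $\Rc^{(h,N-1,V)}\ge0$ in the sense of distributions.
\end{proof}

\section{Outlook}

Proposition~\ref{P:comparison} has been established for locally Lipschitz metrics by Braun and S\'alamo Candal \cite{BS26}, who leave the corresponding splitting theorem for future work. The proofs of Proposition~\ref{P:max} and Lemma~\ref{L:sobolev} use only Lipschitz bounds on $g$ and $V$, so they may be useful there. Our treatment of geodesics and parallel transport does use continuous Christoffel symbols, and we make no claim below $C^1$. In Finsler spacetimes \cite{COO25} the d'Alembertian is itself nonlinear, and our argument does not apply as it stands.

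\appendix
\section{Isometries of \texorpdfstring{$C^1$}{C1} metrics}

The following result is classical \cite{CH70}. The proof by elliptic regularity is in the spirit of Taylor \cite{Tay06}.

\begin{lemma}[Regularity of isometries]\label{L:isometry}
Let $k$ and $\bar k$ be $C^1$ Riemannian metrics. Every $C^1$ diffeomorphism $\Psi$ with $\Psi^*\bar k=k$ is $C^2$.
\end{lemma}

\begin{proof}
If $y^a$ are coordinates on the target, then $\Delta_{\bar k}y^a$ is continuous. Changing variables in the weak formulation shows that $\Psi^a=y^a\circ\Psi$ is a weak solution of $\Delta_k\Psi^a=(\Delta_{\bar k}y^a)\circ\Psi$. Weak solutions of uniformly elliptic equations in divergence form, with Lipschitz coefficients and right side in $L^2$, belong to $W^{2,2}_{loc}$ \cite[Thm.~8.8]{GT}. We may therefore differentiate $k_{ij}=\bar k_{ab}(\Psi)\p_i\Psi^a\p_j\Psi^b$. The usual permutation of indices gives
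\[
\p_i\p_j\Psi^a=\Gamma^l_{ij}\p_l\Psi^a-\bar\Gamma^a_{bc}(\Psi)\,\p_i\Psi^b\p_j\Psi^c\qquad\text{a.e.}
\]
The right side is continuous, so $\Psi\in C^2$.
\end{proof}

\end{document}
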